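\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\of}{\subseteq}
\newcommand{\init}{\sqsubseteq}
\newcommand{\restrict}{{\upharpoonright}}
\newcommand{\concat}{{}^\frown}
\newcommand{\forces}{\Vdash}
\newcommand{\refu}{\mathop{\rm ref}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\AD}{{\rm AD}}
\newcommand{\DC}{{\rm DC}}

\title{Borel proper forcing can destroy analytic determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define a Borel forcing notion $\T$, consisting of perfect trees ordered by inclusion, whose generic real constructs every real of the ground model. Each of analytic determinacy, projective determinacy and $\AD^{L(\R)}$, if consistent with \ZFC, is consistent with the properness of $\T$, and in such a model $\T$ destroys analytic determinacy. This answers a question of Ikegami. In the universes obtained from $L(\R)$ by generically well-ordering the reals, $\T$ is moreover a complete test case: analytic determinacy survives all Borel proper forcing just in case $\T$ is not proper. The proof of properness uses the name games of Hamkins and Woodin.
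\end{abstract}

\maketitle

\section{Introduction}

The principle of \emph{analytic determinacy}, which asserts that every game on the natural numbers with an analytic payoff set is determined, is the most basic determinacy hypothesis beyond \ZFC. By theorems of Martin~\cite{Martin} and Harrington~\cite{Harrington}, it holds exactly when every real has a sharp. It is thus a large cardinal hypothesis confined to the reals, and one would like to know how it fares when reals are added. If all sets have sharps, then it holds in every set forcing extension. But the principle does not protect itself in this way, for David~\cite{David} added a real with no sharp by forcing over the least inner model closed under sharps.

The forcing notions ordinarily used to add reals are much simpler than David's. They are typically Borel and proper, and for these the evidence has been positive. Schlicht~\cite{Schlicht} proved that analytic determinacy is preserved by $\Sigma^1_2$ forcing that is absolutely c.c.c., and Castiblanco and Schlicht~\cite{CS} proved that it is preserved by Sacks, Silver, Mathias, Laver and Miller forcing. The general problem goes back to Ikegami~\cite{Ikegami}; see also the discussion in~\cite{CS}.

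\begin{question}[Ikegami]\label{Q.Ikegami}
Suppose that every real has a sharp. Does this remain true after any proper, strongly arboreal, provably $\Delta^1_2$ forcing?
\end{question}

To our knowledge, the problem has been open even at the lowest level of definability.

\begin{question}\label{Q.Borel}
Is analytic determinacy preserved by all Borel proper forcing? Does it help to assume projective determinacy, or $\AD^{L(\R)}$, in the ground model?
\end{question}

We shall answer these questions negatively, all with one forcing notion.

\begin{maintheorem*}
There is a strongly arboreal Borel forcing notion $\T$, defined without parameters, with the following properties.
\begin{enumerate}
\item Forcing with $\T$ adds a real $y$ such that $L[y]$ contains all the ground-model reals. So if $\T$ is proper, then it forces the failure of analytic determinacy.
\item Each of analytic determinacy, projective determinacy and $\AD^{L(\R)}$, if consistent with \ZFC, is consistent with $\ZFC+\text{``$\T$ is proper.''}$
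\item Assume analytic determinacy, and suppose that $V$ is obtained from $L(\R)$ by generically well-ordering the reals. Then every Borel proper forcing preserves analytic determinacy if and only if $\T$ is not proper.
\end{enumerate}
\end{maintheorem*}

The forcing is a version of the reshaping and almost disjoint coding of Jensen and Solovay~\cite{JS}, and our criterion for its properness is modeled on Schindler's analysis of when reshaping is proper~\cite{Schindler}. There are two obstacles to using those methods here.

First, being reshaped is a $\Sigma^1_2$ property. We overcome this in sections~\ref{S.Reshaping} and~\ref{S.Trees} by allowing conditions to make false claims of well-foundedness, and giving such claims a meaning under which compatibility is Borel.

Second, the classical forcing refers to a set $A\of\omega_1$ from which the relevant dense sets are constructible, and a Borel forcing can refer to no such set. Our generic object sees only $L(\R)$, where choice may fail, while the dense sets lie in a forcing extension of $L(\R)$. Here we use the idea by which Hamkins and Woodin~\cite[\S\S4--5]{HW} proved that open class determinacy survives forcing. They replace a game of the extension by a ground-model \emph{name game}, whose moves carry forcing conditions and names. The conditions occurring in a player's replies form a dense set, so that the play can be steered into the generic filter. In section~\ref{S.Game} we apply this to the task of building a generic condition. The resulting play meets dense sets of the extension, while the length of each move is governed by a function from the ground model.

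Properness has its usual meaning throughout, involving elementary submodels. Our example is not \emph{Suslin proper} in the stronger sense of Judah and Shelah~\cite{JuSh}, which demands generic conditions over non-elementary models as well.

\section{Background on Borel forcing, sharps and $L(\R)$}

We work in \ZFC. A \emph{real} is a subset of $\omega$, and $\R$ is the set of reals. A forcing notion is \emph{Borel} if its conditions are coded by reals so that the set of conditions, the order and the incompatibility relation are all Borel. It is \emph{strongly arboreal} if its conditions are perfect trees on $\omega$, ordered by inclusion, and whenever $t$ is a node of a condition $T$, the subtree of nodes comparable with $t$ is also a condition.

Let $\theta=(2^{\mathfrak c})^+$. A forcing notion of size at most $\mathfrak c$ is \emph{proper} if for a club of countable $M\prec H_\theta$, every condition in $M$ has an \emph{$M$-generic} extension, one forcing that the generic filter meets $D\cap M$ for each dense set $D\in M$. Proper forcing preserves $\omega_1$, properness is invariant under forcing equivalence, and a proper forcing followed by a c.c.c.\ forcing is proper. Besides the Martin--Harrington theorem, we need two facts about sharps: $x^\#$ exists if and only if there is a nontrivial elementary embedding $j:L[x]\to L[x]$, and in this case $L[x]$ has only countably many reals. See~\cite{Jech} for these matters.

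Let $\C$ be the forcing whose conditions are countable sequences of reals, ordered by end-extension. If $L(\R)$ satisfies $\DC_\R$ and $H\of\C$ is generic over it, then $L(\R)[H]$ has no new reals and satisfies $\ZFC+{\rm CH}$. We write $V=L(\R)[H]$ to say that the universe has this form.

Suppose that $M\prec H_\theta$ is countable. Let $\sigma=M\cap\R$ and $\delta=M\cap\omega_1$, and let $\gamma$ be the height of the transitive collapse of $M$. The collapse carries $M\cap L(\R)$ onto $L_\gamma(\sigma)$, and it carries each set of reals $A\in M$ to $A\cap\sigma$. Let us say that $M$ is \emph{full} if every subset of $\sigma$ in $L(\sigma)$ belongs to $L_\gamma(\sigma)$. When $M$ is not full, a single function of $L(\sigma)$ lists all the functions that will concern us.

\begin{observation}\label{O.Table}
If $M$ is not full, then there is a function $g:\sigma\times\sigma\to\delta$ in $L(\sigma)$ such that for every $\rho:\R\to\omega_1$ in $M\cap L(\R)$, there is $z\in\sigma$ with $g(z,e)=\rho(e)$ for all $e\in\sigma$.
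\end{observation}

\begin{proof}
Take $X\of\sigma$ in $L(\sigma)\setminus L_\gamma(\sigma)$, and a regular uncountable $\eta$ with $X\in L_\eta(\sigma)$. Let $K$ consist of the elements definable in $L_\eta(\sigma)$ from $X$, $\sigma$ and finitely many members of $\sigma$. There is a surjection of $\eta\times\sigma$ onto $L_\eta(\sigma)$ definable there from $\sigma$, and by minimizing the ordinal coordinate of a witness we see that $K\prec L_\eta(\sigma)$. So $K$ collapses to some $L_\beta(\sigma)$. This contains $X$, whence $\beta>\gamma$.

In $L(\sigma)$, the set $K$ is a surjective image of $\omega\times\sigma^{<\omega}$, and hence of $\sigma$. So $L(\sigma)$ has a surjection $f:\sigma\to L_\gamma(\sigma)$. Let $g(z,e)=f(z)(e)$ if $f(z)$ is a function from $\sigma$ to $\delta$, and $g(z,e)=0$ otherwise. This works, because the collapse of $M$ carries $\rho$ to $\rho\restrict\sigma$, which therefore lies in $L_\gamma(\sigma)$.
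\end{proof}

\section{Reshaping with refutable claims}\label{S.Reshaping}

A \emph{word} is a countable set of reals, called its \emph{entries}, together with a linear ordering of them. We write $v\init w$ if $v$ is an initial segment of $w$, possibly equal to it. If $e$ is an entry of $w$, then $w\restrict e$ is the word of its predecessors; if not, then $w\concat e$ is the result of adding $e$ at the end. We code a word by a real that enumerates its entries without repetition and specifies their order. The set of codes is arithmetic, and because the entries are distinct reals, so is the relation $\init$ on codes.

A well-ordered word $w$ will be regarded as an injective sequence $\langle r_\alpha\mid\alpha<|w|\rangle$, and $L[w]$ is the constructible universe relative to $\{(\alpha,n)\mid n\in r_\alpha\}$. Such a word is \emph{reshaped} if the length $|v|$ is countable in $L[v]$ for every $v\init w$. This is a $\Sigma^1_2$ property of the code, since a well-ordered word has countably many initial segments $v$, and each requirement is witnessed by a countable level of $L[v]$. We may therefore fix trees $S_{u,t}$ on $\omega$, uniformly computable from reals $u$ and $t$, such that $u$ codes a reshaped word if and only if $S_{u,t}$ is well-founded for some $t$.

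A \emph{claim} is a triple $c=(u,t,m)$, where $u$ codes a word, $t$ is a real and $m\in\omega$. We write $w_c$ for the word, $S_c$ for $S_{u,t}$, and $m_c$ for $m$. The claim is \emph{sound} if $S_c$ is well-founded. We cannot exclude the unsound claims by a Borel requirement. Instead, we shall take $c$ to assert that the generic word either follows $w_c$ or departs from it with an entry showing $c$ to be unsound.

To define these entries, suppose that $e$ is a real, $N>0$ is the least number not in $e$, and $\{k\mid N+1+k\in e\}$ codes, in a fixed computable manner, the following data: a finite set $F$ of claims, an infinite branch through $S_c$ for each $c\in F$, and one further arbitrary real. Suppose also that for each $c\in F$ we have $m_c\leq N$ and $e$ is not an entry of $w_c$. Then we put $\refu(e)=F$, the set of claims \emph{refuted} by $e$. For all other reals, let $\refu(e)=\emptyset$. We shall use the following properties.
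\begin{enumerate}
\item[(a)] The members of $\refu(e)$ are computable from $e$, and $c\in\refu(e)$ is an arithmetic relation. If $0\notin e$, then $\refu(e)=\emptyset$.
\item[(b)] If $c\in\refu(e)$, then $c$ is unsound, $e$ is not an entry of $w_c$, and $e$ contains every $n<m_c$.
\item[(c)] Every finite set of unsound claims is $\refu(e)$ for continuum many $e$.
\end{enumerate}
For (c), take $N$ large and vary the arbitrary real, avoiding the countably many entries of the words concerned.

A word $w$ \emph{accepts} a claim $c$ if either $w_c\init w$, or $w$ has an entry $e$ with $c\in\refu(e)$ and $w\restrict e\init w_c$. Acceptance persists to end-extensions of $w$, and a sound claim can be accepted only in the first way. Two claims $c$ and $d$ \emph{agree} if $w_d$ accepts $c$ or $w_c$ accepts $d$. A real $e$ is \emph{legal} if the members of $\refu(e)$ pairwise agree, and a claim $c$ is \emph{legal} if all entries of $w_c$ are legal. All these notions are arithmetic.

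Let $\P$ be the forcing whose conditions are the reshaped words with legal entries, ordered by end-extension. These are precisely the words of the sound legal claims. If $p\in\P$ and $e$ is a legal real that is not an entry of $p$, then $p\concat e\in\P$. For any real $r$, the real $r^+=\{n+1\mid n\in r\}$ is legal by (a), and so the conditions having $r^+$ as an entry are dense.

Although $\P$ is only $\Sigma^1_2$, the consistency of finitely many claims can be decided arithmetically, without knowing which of them are sound.

\begin{theorem}\label{T.Agree}
A finite set $F$ of legal claims is accepted by a single condition of $\P$ if and only if its members pairwise agree.
\end{theorem}

\begin{proof}
Suppose that $p\in\P$ accepts $c$ and $d$. If $w_c\init p$, call $c$ \emph{followed} and let $v_c=w_c$. Otherwise let $e_c$ be an entry of $p$ witnessing acceptance, and let $v_c=p\restrict e_c$. In both cases $v_c\init p$ and $v_c\init w_c$. Treat $d$ in the same way, and assume by symmetry that $v_c\init v_d$.

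If $c$ is followed, then $w_c\init v_d\init w_d$, and so $c$ and $d$ agree. Suppose that it is not. If $v_c\neq v_d$, then $e_c$ is an entry of $v_d$ and hence of $w_d$, with $w_d\restrict e_c=v_c\init w_c$, so that $w_d$ accepts $c$. If $v_c=v_d$ and $d$ is followed, then $w_d\init w_c$. In the remaining case $e_c=e_d$, and $c$ and $d$ agree because this entry is legal.

Conversely, suppose that the members of $F$ pairwise agree. The words of the sound members are then pairwise comparable. Let $p_0\in\P$ be the longest of them, or the empty word if there are none, and let $F'$ consist of the members of $F$ that $p_0$ does not accept. These are all unsound.

We claim that $p_0\init w_c$ for each $c\in F'$. If $p_0$ is empty, this is trivial. Otherwise $p_0=w_d$ for a sound $d\in F$. Since $c$ and $d$ agree and $w_d$ does not accept $c$, it must be that $w_c$ accepts $d$, which by soundness means that $w_d\init w_c$.

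By (c), there is a real $e$, not an entry of $p_0$, with $\refu(e)=F'$. It is legal, and so $p_0\concat e$ is a condition accepting every member of $F$.
\end{proof}

We shall also want to ask about the digits of the generic word. A \emph{query} is a pair $(u,n)$, where $u$ codes a word $v$ and $n\in\omega$; it asks whether $n$ belongs to the entry following $v$. A claim $c$ \emph{supports} this query if $n<m_c$ and $w_c$ has an entry $r$ with $w_c\restrict r=v$ and $n\in r$. Even unsound claims never lead to a wrong answer.

\begin{observation}\label{O.Query}
Suppose that a word $w$ accepts a claim $c$ supporting $(u,n)$. If $e'$ is an entry of $w$ and $u$ codes $w\restrict e'$, then $n\in e'$.
\end{observation}

\begin{proof}
Let $r$ be the entry of $w_c$ with $w_c\restrict r=w\restrict e'$, so that $n\in r$. If $w_c\init w$, then $e'=r$. Otherwise, let $e$ be an entry of $w$ with $c\in\refu(e)$ and $w\restrict e\init w_c$. If $e'$ precedes $e$, then again $e'=r$. If $e'=e$, then $n\in e'$ by (b). Finally, $e$ cannot precede $e'$, for it would then be an entry of $w_c\restrict r$, contrary to (b).
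\end{proof}

\section{Coding the ground-model reals by a tree forcing}\label{S.Trees}

Let us now define $\T$. An \emph{item} is a legal claim or a query. We identify items with elements of $2^\omega$ by a fixed computable one-to-one coding. For an item $a$, let $a^*(k)$ be the natural number coding $a\restrict k$, so that distinct items give rise to eventually different functions. For $s\in\omega^{<\omega}$ and a finite set $F$ of items, let $T(s,F)$ be the tree consisting of the initial segments of $s$ and those $t\supseteq s$ such that
$$t(k)\neq a^*(k)\quad\text{whenever }a\in F\text{ and }|s|\leq k<|t|.$$
This is a perfect tree with stem $s$. We have
\begin{equation}\label{E.Order}
T(s',F')\of T(s,F)\quad\iff\quad s\of s'\in T(s,F)\ \text{ and }\ F\of F'.
\end{equation}
The implication from right to left is clear. For the other, the condition on the stems is immediate. For $k\geq|s'|$, every value forbidden at $k$ by $F$ must also be forbidden by $F'$, and since $F'$ is finite, it follows that $F\of F'$.

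A finite set of items is \emph{coherent} if its claims pairwise agree and each of its queries is supported by one of its claims. Let $\T$ be the set of trees $T(s,F)$ with $F$ coherent, ordered by inclusion.

\begin{theorem}\label{T.Borel}
The forcing $\T$ is strongly arboreal and Borel. Indeed, its conditions, order and incompatibility relation are arithmetic.
\end{theorem}

\begin{proof}
If $s\of t\in T(s,F)$, then the nodes comparable with $t$ form the tree $T(t,F)$, and for $t\of s$ they form $T(s,F)$ itself. So $\T$ is strongly arboreal.

The tree $T(s,F)$ determines $s$ and $F$. Moreover, it computes each member of $F$, since for all large $k$ there are exactly $|F|$ forbidden values, and these code the restrictions of the members of $F$ to $k$. As coherence is arithmetic, so is $\T$.

Finally, two conditions $T(s,F)$ and $T(s',F')$ with $|s|\leq|s'|$ are compatible if and only if $s'\in T(s,F)$ and every claim in $F$ agrees with every claim in $F'$. These requirements are necessary by~\eqref{E.Order}, and when they hold, $T(s',F\cup F')$ is a common extension.
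\end{proof}

In particular, $\T$ is provably $\Delta^1_2$. Suppose next that $G\of\P$ is $V$-generic. Let $Y$ consist of the legal claims of $V$ that are accepted by some condition in $G$, together with the queries of $V$ that such claims support. In $V[G]$, let $\E$ be the set of all trees $T(s,F)$ with $F\of Y$ finite, ordered by inclusion. This forcing is $\sigma$-centered, since finitely many conditions with the same stem have a common extension.

\begin{theorem}\label{T.Iteration}
The forcing $\T$ is equivalent to $\P*\dot\E$. Consequently, if $\P$ is proper, then so is $\T$.
\end{theorem}

\begin{proof}
Let $\mathcal D$ be the set of pairs $(p,T(s,F))$ such that $F$ is coherent, $p\in\P$ accepts every claim in $F$, and $p=w_c$ for some sound $c\in F$. Such a $p$ forces $F\of\dot Y$, and so we may regard $\mathcal D$ as a subset of $\P*\dot\E$.

This subset is dense. Given any condition of the iteration, first extend it to the form $(p,T(s,F))$ with $s$ and $F$ decided. Then extend $p$ until it accepts every claim in $F$ and also, for each query in $F$, some legal claim supporting that query. Add these supporting claims to $F$, along with a sound claim whose word is $p$. The enlarged set is coherent by theorem~\ref{T.Agree}.

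The second coordinates of the members of $\mathcal D$ are dense in $\T$. For if $F$ is coherent, then theorem~\ref{T.Agree} provides $p\in\P$ accepting its claims, and by the same theorem $F$ stays coherent when we add a sound claim whose word is $p$.

Finally, suppose that $(p,T(s,F))$ and $(p',T(s',F'))$ are in $\mathcal D$ and that $T(s',F')\of T(s,F)$. Then $F\of F'$, so that $p'$ accepts a sound claim whose word is $p$, and therefore $p\init p'$. Projection to the second coordinate is thus an isomorphism of $\mathcal D$ with a dense subset of $\T$.
\end{proof}

\begin{theorem}\label{T.Coding}
Forcing with $\T$ adds a real $y$ with $\R^V\of L[y]$. If $\T$ preserves $\omega_1$, then analytic determinacy fails in the extension.
\end{theorem}

\begin{proof}
By theorem~\ref{T.Iteration}, we may consider a generic filter $G\of\P$, followed by the function $y\in\omega^\omega$ added by $\E$, which we identify with a real. For each item $a\in V$, we have
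\begin{equation}\label{E.Code}
a\in Y\quad\iff\quad y(k)\neq a^*(k)\text{ for all but finitely many }k.
\end{equation}
Indeed, if $a\in Y$, then it is dense to put $a$ into $F$. If $a\notin Y$, then the value $a^*(k)$ is permitted by any given condition for all large $k$, and so by genericity $y$ takes this value at infinitely many $k$.

Let $B=\bigcup G=\langle r_\alpha\mid\alpha<\lambda\rangle$. Each proper initial segment $B\restrict\alpha$ is in $G$. Being reshaped, it has a code in $L[B\restrict\alpha]$. Let $u_\alpha$ be the least such code in the canonical order of that model, and note that $u_\alpha\in V$. We claim that
$$n\in r_\alpha\quad\iff\quad(u_\alpha,n)\in Y.$$
If $n\in r_\alpha$, then the query is supported by any sound claim $c$ with $w_c=B\restrict(\alpha+1)$ and $m_c>n$. The converse is observation~\ref{O.Query}, applied to a sufficiently long condition in $G$.

Together with~\eqref{E.Code}, this defines $r_\alpha$ from $y$ and $B\restrict\alpha$ by a recursion that is absolute to $L[y]$. So $B\in L[y]$. Since $r^+$ is an entry of $B$ for every $r\in\R^V$, it follows that $\R^V\of L[y]$. If $\omega_1$ is preserved, then $L[y]$ has uncountably many reals, and so $y$ has no sharp.
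\end{proof}

This proves statement~1 of the main theorem. It also shows that $\T$ collapses $\omega_1$ whenever every set has a sharp, so that its properness must depend on the universe.

\section{Properness by means of a name game}\label{S.Game}

Assume in this section that $V=L(\R)[H]$. The difficulty with $\P$ is that the union of an $\omega$-chain of conditions need not be reshaped. We shall build a chain whose union contains enough information to see that its own length is countable.

Every real $e$ satisfies $e\setminus\{0\}=(z\oplus v)^+$ for unique reals $z$ and $v$, and we call $z=z(e)$ the \emph{tag} of $e$. We call $e$ a \emph{message} if $0\notin e$ and $v$ codes a condition $h(e)\in\C$ together with an arbitrary further real. Messages are legal, and there are continuum many of them with any prescribed tag and condition.

By a \emph{name for a dense set} we shall mean a relation $\dot D\of\C\times\P$ in $L(\R)$ such that for all $h\in\C$ and $p\in\P$, there are $h'\leq h$ and $q\sqsupseteq p$ with $(h',q)\in\dot D$. We write $h\forces q\in\dot D$ for $(h,q)\in\dot D$. This is a name \emph{for $D$} if $q\in D$ whenever $h\in H$ and $h\forces q\in\dot D$. Every dense $D\of\P$ has such a name: take an ordinary $\C$-name for $D$ that every condition forces to be dense, and use the forcing relation of $L(\R)$.

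Consider the following game in $L(\R)$, played from an initial condition $p_0\in\P$.
$$\begin{array}{rccccc}
{\rm I}\quad & (\dot D_0,e_0) & & (\dot D_1,e_1) & & \cdots\\
{\rm II}\quad & & (h_0,p_1) & & (h_1,p_2) & \cdots
\end{array}$$
In round $n$, player I plays a name $\dot D_n$ for a dense set and a message $e_n$ that is not an entry of $p_n$. Player II must answer with
$$h_n\leq h(e_n)\quad\text{and}\quad p_{n+1}\sqsupseteq p_n\concat e_n\quad\text{such that}\quad h_n\forces p_{n+1}\in\dot D_n.$$
Her aim is that $\bigcup_np_n$ should be a condition. She always has a reply, and we call a reply \emph{shortest} if $|p_{n+1}|$ is as small as possible. We shall have her make shortest replies, while we choose the messages. The condition carried by a message will steer her reply into $H$, and its tag will record the length of that reply.

\begin{theorem}\label{T.Generic}
Assume $V=L(\R)[H]$. If $M\prec H_\theta$ is countable, contains $H$ and is not full, then every $p_0\in\P\cap M$ has an $M$-generic extension.
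\end{theorem}

\begin{proof}
Let $\sigma=M\cap\R$, and fix $g\in L(\sigma)$ as in observation~\ref{O.Table}. Enumerate the dense subsets of $\P$ in $M$ as $\langle D_n\mid n\in\omega\rangle$. By elementarity, each $D_n$ has a name $\dot D_n\in M$. We shall construct a play of the game using these names, with all moves in $M$, such that for every $n$,
\begin{equation}\label{E.Length}
h_n\in H\qquad\text{and}\qquad|p_{n+1}|=g(z(e_n),e_n).
\end{equation}

Suppose that play has reached $p_n\in M$. For each message $e$ that is not an entry of $p_n$, let $\rho(e)$ be the length of the word in a shortest reply to $(\dot D_n,e)$, and let $\rho(e)=0$ for all other reals. The function $\rho$ is defined in $L(\R)$ from $p_n$ and $\dot D_n$, and so it belongs to $M\cap L(\R)$. There is therefore $z\in\sigma$ with $g(z,e)=\rho(e)$ for all $e\in\sigma$. Notice that $\rho$ was defined for messages with arbitrary tags, so that there is no circularity in now using $z$ as a tag.

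Let $E$ be the set of all $h'\in\C$ occurring in a shortest reply $(h',q)$ to a move $(\dot D_n,e)$ with $z(e)=z$. This set is dense. Namely, given $h\in\C$, player I may play a message with tag $z$ and condition $h$ that is not an entry of $p_n$, and any shortest reply to it has $h'\leq h$. Since $E\in L(\R)$, the filter $H$ meets $E$. Since $E$, $H$ and $z$ are in $M$, elementarity provides in $M$ a message $e_n$ with tag $z$ and a shortest reply $(h_n,p_{n+1})$ with $h_n\in H$. As $e_n\in\sigma$, we have $|p_{n+1}|=\rho(e_n)=g(z,e_n)$, which achieves~\eqref{E.Length}.

Let $p=\bigcup_np_n=\langle r_\alpha\mid\alpha<\lambda\rangle$. Because $h_n\in H$, we have $p_{n+1}\in D_n\cap M$. So $p$ is an $M$-generic extension of $p_0$, provided that it is a condition. Its entries are legal and its proper initial segments are reshaped, and so we need only show that $\lambda$ is countable in $L[p]$.

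Every entry of $p$ is in $\sigma$. Conversely, if $r\in\sigma$, then $r^+$ is an entry of $p$, since the conditions having this entry form one of the sets $D_n$. Thus $\sigma=\{r\mid r^+\text{ is an entry of }p\}$ belongs to $L[p]$, and hence so does $g$. The function
$$\ell(\alpha)=g(z(r_\alpha),r_\alpha)\qquad(\alpha<\lambda)$$
is therefore in $L[p]$. The entry of $p$ at position $|p_n|$ is $e_n$, and so~\eqref{E.Length} says that $\ell(|p_n|)=|p_{n+1}|$.

Suppose toward contradiction that $\lambda$ is uncountable in $L[p]$. Every smaller ordinal is countable there, so that $\lambda=\omega_1^{L[p]}$. By regularity, there is $\xi$ with $|p_0|<\xi<\lambda$ such that whenever $\alpha<\xi$ and $\ell(\alpha)<\lambda$, then $\ell(\alpha)<\xi$. But for some $n$ we have $|p_n|<\xi\leq|p_{n+1}|$, and then $\alpha=|p_n|$ contradicts the choice of $\xi$.
\end{proof}

Combining this with theorem~\ref{T.Iteration}, we obtain the following criterion.

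\begin{corollary}\label{C.Proper}
Assume $V=L(\R)[H]$. If the full countable elementary submodels of $H_\theta$ form a nonstationary set, then $\T$ is proper.
\end{corollary}

\section{Destruction and preservation of analytic determinacy}

It remains to find models of determinacy to which corollary~\ref{C.Proper} applies. Determinacy turns out to play no special role in this. By a \emph{third-order sentence} we mean a sentence of arithmetic with quantifiers over reals and over sets of reals.

\begin{theorem}\label{T.Model}
Suppose that a third-order sentence $\varphi$ holds in $L(\R)$. Then some forcing extension of an inner model satisfies
$$\ZFC+\text{``$\varphi$ holds in $L(\R)$''}+\text{``$\T$ is proper.''}$$
\end{theorem}

\begin{proof}
Call a set of reals $\tau$ \emph{suitable} if the reals of $L(\tau)$ are exactly the members of $\tau$, and $L(\tau)$ satisfies $\DC_\R+\varphi$. The set $\R$ is suitable. Choose a suitable $\tau$ for which $\omega_1^{L(\tau)}$ is as small as possible, and let $W=L(\tau)[H]$, where $H$ is generic over $L(\tau)$ for its version of $\C$. Then $W$ satisfies \ZFC, and its $L(\R)$ is $L(\tau)$.

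Work in $W$. We claim that no countable $M\prec H_\theta$ is full. Suppose that $M$ is full, and let $\sigma$, $\delta$ and $\gamma$ be as before. Then $L(\sigma)$ and $L_\gamma(\sigma)$ have the same subsets of $\sigma$. Since $\omega\of\sigma$, they also have the same reals, namely the members of $\sigma$. The third-order sentence $\DC_\R+\varphi$ holds in $L_\gamma(\sigma)$ by the elementarity of $M$, and so it holds in $L(\sigma)$.

Now $\sigma$ is coded by a real, and so it belongs to $L(\tau)$ and hence to the original universe, where it is suitable. But $\omega_1^{L(\sigma)}=\delta<\omega_1^{L(\tau)}$, contrary to the choice of $\tau$. This proves the claim, and so $\T$ is proper in $W$ by corollary~\ref{C.Proper}.
\end{proof}

\begin{corollary}
If analytic determinacy is consistent with \ZFC, then it is consistent that it holds and is destroyed by a strongly arboreal Borel proper forcing. Likewise, if projective determinacy or $\AD^{L(\R)}$ is consistent with \ZFC, then it is consistent that this hypothesis holds and such a forcing destroys analytic determinacy.
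\end{corollary}

\begin{proof}
Analytic determinacy, projective determinacy and \AD\ are third-order sentences, and the first two hold in $V$ if and only if they hold in $L(\R)$. Apply theorem~\ref{T.Model} and then theorem~\ref{T.Coding}.
\end{proof}

This establishes statement~2 of the main theorem and answers questions~\ref{Q.Ikegami} and~\ref{Q.Borel}. Let us finally show that in the universes we have been considering, any failure of preservation is witnessed by $\T$. The implication from (3) to (1) below is the familiar argument of capturing a new real in a small generic extension and lifting a sharp, as in~\cite{Schlicht,CS}.

\begin{theorem}\label{T.Test}
Assume $V=L(\R)[H]$ and analytic determinacy. Then the following are equivalent.
\begin{enumerate}
\item Every Borel proper forcing preserves analytic determinacy.
\item The forcing $\T$ is not proper.
\item The full countable elementary submodels of $H_\theta$ form a stationary set.
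\end{enumerate}
\end{theorem}

\begin{proof}
Theorems~\ref{T.Borel} and~\ref{T.Coding} show that (1) implies (2), and corollary~\ref{C.Proper} shows that (2) implies (3).

Assume (3), and let $\Q\of\R$ be a Borel proper forcing, $q_0$ a condition and $\dot x$ a name for a real. By properness, there are $q_1\leq q_0$ and countable sets $A_n\of\Q$ such that $q_1$ forces that $n\in\dot x$ just in case the generic filter meets $A_n$. By (3) and properness, there is a full $M$ containing $q_1$, the sequence $\langle A_n\mid n\in\omega\rangle$ and Borel codes for $\Q$ and its order, together with an $M$-generic condition $q_2\leq q_1$. It suffices to show that $q_2$ forces $\dot x$ to have a sharp.

Let $G\ni q_2$ be $V$-generic, and let $x=\dot x_G$ and $\sigma=M\cap\R^V$. The partial order $\Q\cap\sigma$ belongs to $L(\sigma)$, and $k=G\cap\sigma$ is a filter on it, by the $M$-genericity of $q_2$. By fullness, any dense subset of $\Q\cap\sigma$ in $L(\sigma)$ has the form $A\cap\sigma$ for some set of reals $A\in M$. By elementarity $A$ is dense in $\Q$, and so $G$ meets $A\cap\sigma$. Thus $k$ is generic over $L(\sigma)$. Since the sequence of the sets $A_n$ is coded by a real in $\sigma$, we have $x\in L(\sigma)[k]$.

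Let $b\in V$ be a real enumerating $\sigma$. As $b^\#$ exists, there is a nontrivial elementary embedding $j:L[b]\to L[b]$. It fixes $\sigma$, each member of $\sigma$ and the partial order $\Q\cap\sigma$, all of which are hereditarily countable in $L[b]$. So $j$ restricts to an elementary embedding of $L(\sigma)$ into itself, which lifts to $L(\sigma)[k]$. The lifted embedding fixes $x$, and its restriction to $L[x]$ is a nontrivial elementary embedding of $L[x]$ into itself. Hence $x^\#$ exists in $V[G]$.
\end{proof}

This completes the proof of the main theorem. We do not know whether the equivalence of (1) and (2) in theorem~\ref{T.Test} holds without the assumption on the form of the universe. Also, our example destroys determinacy already at the analytic level, which leaves the following open.

\begin{question}
Can a Borel proper forcing preserve analytic determinacy and yet destroy projective determinacy?
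\end{question}

\begin{thebibliography}{Mar70}

\bibitem[CS21]{CS} F.~Castiblanco and P.~Schlicht, \emph{Preserving levels of projective determinacy by tree forcings}, Ann. Pure Appl. Logic 172 (2021), 102918.

\bibitem[Dav78]{David} R.~David, \emph{A $\Pi^1_2$ singleton with no sharp in a generic extension of $L^\#$}, Israel J. Math. 31 (1978), 343--352.

\bibitem[HW18]{HW} J.~D.~Hamkins and W.~H.~Woodin, \emph{Open class determinacy is preserved by forcing}, arXiv preprint, June 2018.

\bibitem[Har78]{Harrington} L.~Harrington, \emph{Analytic determinacy and $0^\#$}, J. Symbolic Logic 43 (1978), 685--693.

\bibitem[IS88]{JuSh} J.~Ihoda (H.~Judah) and S.~Shelah, \emph{Souslin forcing}, J. Symbolic Logic 53 (1988), 1188--1207.

\bibitem[Ike10]{Ikegami} D.~Ikegami, \emph{Forcing absoluteness and regularity properties}, Ann. Pure Appl. Logic 161 (2010), 879--894.

\bibitem[Jec03]{Jech} T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

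\bibitem[JS70]{JS} R.~B.~Jensen and R.~M.~Solovay, \emph{Some applications of almost disjoint sets}, in Mathematical Logic and Foundations of Set Theory, North-Holland, 1970, 84--104.

\bibitem[Mar70]{Martin} D.~A.~Martin, \emph{Measurable cardinals and analytic games}, Fund. Math. 66 (1970), 287--291.

\bibitem[Sch01]{Schindler} R.~Schindler, \emph{Proper forcing and remarkable cardinals II}, J. Symbolic Logic 66 (2001), 1481--1492.

\bibitem[Sch14]{Schlicht} P.~Schlicht, \emph{Thin equivalence relations and inner models}, Ann. Pure Appl. Logic 165 (2014), 1577--1625.

\end{thebibliography}

\end{document}
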